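# A short proof of Helmers' sharp-interface limit for two-phase membranes with kinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helmers proved that a degenerate phase-field Helfrich energy on closed surfaces of revolution converges to a sharp-interface energy that charges phase boundaries, kinks and segments of the axis. We give a short, self-contained proof of the full theorem. Compactness and all singular terms of the lower bound follow from one inequality. Recovery sequences are obtained by inserting a circular arc of one common radius at every corner, and the constraints are met by explicit formulas. The same inequality shows that the constant-speed hypothesis in the upper bound is necessary.

## 1. Introduction

### Previous work

The theorem stated in Section 2 is due to Helmers [1, Theorem 3.4]; see also his thesis [2]. His proof builds on his analysis of planar curves [3] and of the model without kinks [4]. I know of no other proof. Related work on multiphase membranes, such as [5, 6, 7], concerns different functionals.

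The proof in [1] uses twelve lemmas and corollaries (3.1, 3.2 and 4.1–4.10) and two further arguments for the axis (§4.2.3 and §4.3.3). It quotes a length bound and the one-dimensional Modica–Mortola compactness theory. Its lower bound treats four situations in turn: interfaces without kinks, interfaces with kinks, kinks inside a phase, and the axis. Its upper bound uses two successive approximations, local modifications at the kinks and at the axis, and several corrections to reconnect the curve and restore the constraints.

### What is new

The theorem is Helmers'. The contribution here is a simpler proof, based on three changes.

1. **One inequality for the singular terms.** Lemma 1 holds on every Borel set. On the whole interval it gives compactness. On a shrinking interval it gives the cost of a singular point, whatever its type. On the set $\{y=0\}$ it gives the cost of the axis. No Modica–Mortola compactness theorem is needed.

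2. **One rule for the recovery curve.** We insert arcs instead of overwriting parts of the curve. The original pieces are merely translated, apart from a change in the length of some vertical segments. The same rule rounds the kinks, creates the thin tubes along the axis, and caps the ends. No correcting bump functions are needed.

3. **Explicit constraints.** We write the phase constraint in a dilation-invariant form and keep it by explicit formulas. The area is ignored until the last step, where one dilation restores it.

The only results used are textbook ones: the Arzelà–Ascoli and Helly selection theorems, and weak compactness of measures and in $L^2$. We treat phase-dependent rigidities throughout. Section 5, which is not needed for the theorem, proves a complement suggested by an example in [1, §5.1]: recovery sequences exist *only* for limits of constant speed.

### Ideas taken from elsewhere

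The splitting into $\{|u|\le\delta\}$ and $\{|u|>\delta\}$ comes from [1, 3]. So do the vertical cut-offs near the axis, the plateau $u=0$ at a kink, and the optimal sizes of the plateau and the tube. Our length bound is a variant of the integration by parts in [4, §2.3]. The use of a primitive of $2\sqrt W$, and of transition profiles of finite width, goes back to Modica and Mortola [8, 9]. Working with a weak limit of the energy measures is a standard device; see for instance [10].

## 2. Setting and statement

All areas and energies of [1] are divided by $2\pi$.

**Data.** Fix $A>0$, $m\in[-1,1]$ and $C_0>1$. Let $W:\mathbb R\to[0,\infty)$ be continuous and even, vanish exactly at $\pm1$, and be $C^2$ near these points. Put
$$\sigma=\int_{-1}^1 2\sqrt{W},\qquad \hat\sigma=2\sqrt{W(0)}.$$
Let $k,k_G,H_s:\mathbb R\to\mathbb R$ be bounded and continuous, with $\sup k_G<0<\inf(k+k_G/2)$. For $\kappa\in\mathbb R^2$ set
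$$f(v,\kappa)=k(v)\big(\kappa_1+\kappa_2-H_s(v)\big)^2+k_G(v)\,\kappa_1\kappa_2 .$$
The quadratic part of $f$ is $-\tfrac12k_G|\kappa|^2+(k+\tfrac12k_G)(\kappa_1+\kappa_2)^2$. Hence $f$ is convex in $\kappa$, and for suitable positive constants the function $g=f+C_1$ satisfies
$$c|\kappa|^2\le g\le C(1+|\kappa|^2),\qquad |\partial_\kappa g|\le C(1+|\kappa|).\tag{1}$$

**Curves.** A *meridian* is a Lipschitz curve $\gamma=(x,y):I\to\mathbb R\times[0,\infty)$ on a compact interval, with the following properties:

- $x'\ge0$, $y=0$ on $\partial I$, and $\Omega:=\{y>0\}$ is nonempty;
- for some constant $q>0$ we have $|\gamma'|\le q$ a.e., with equality a.e. in $\Omega$.

Put $R=\{y=0\}$. In $\Omega$ write $\gamma'=q(\cos\varphi,\sin\varphi)$ with $|\varphi|\le\pi/2$. The area measure and the principal curvatures of the surface of revolution are
$$d\mu=qy\,dt,\qquad \kappa=(\kappa_1,\kappa_2)=\Big(-\frac{\varphi'}{q},\ \frac{\cos\varphi}{y}\Big).$$
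In particular, in $\Omega$,
$$|\kappa_1|\,d\mu=|\varphi'|\,y\,dt,\qquad \kappa_2\,d\mu=x'\,dt.\tag{2}$$

**Diffuse membranes.** These are pairs $(\gamma,u)$ in which $\gamma$ is a meridian, $\Omega$ is the interior of $I$, $\varphi,u\in W^{1,1}_{\rm loc}(\Omega)$, $|u|\le C_0$, and $\kappa,u'\in L^2(\mu)$. Their energy is
$$F_\varepsilon(\gamma,u)=\int\big(u^2f(u,\kappa)+e_\varepsilon\big)\,d\mu,\qquad 
e_\varepsilon=\varepsilon|\kappa|^2+\varepsilon\Big|\frac{u'}q\Big|^2+\frac{W(u)}\varepsilon .$$

**Sharp membranes.** These are pairs of a meridian $\gamma$ and a function $u:\Omega\to\{\pm1\}$ for which there is a set $S\subset\Omega$ such that:

- $\sum_{s\in S}y(s)<\infty$, so that $S$ is locally finite in $\Omega$;
- in $\Omega\setminus S$, the function $u$ is locally constant and $\varphi\in W^{1,2}_{\rm loc}$;
- $\kappa\in L^2(\mu)$.

Then $\varphi$ has one-sided limits at each $s\in S$. Let $[\varphi](s)$ be its jump, and discard from $S$ the points where neither $\varphi$ nor $u$ jumps. The energy is
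$$F(\gamma,u)=\int_\Omega f(u,\kappa)\,d\mu+\sum_{s\in S}\big(\sigma+\hat\sigma|[\varphi](s)|\big)\,y(s)+\hat\sigma\int_Rx'\,dt .$$

**Constraints and convergence.** A membrane is *balanced* if $\int(u-m)\,d\mu=0$. It is *admissible* if it is balanced, $\mu(I)=A$, and $I=[0,1]$. The choice of interval is immaterial, since areas and energies are invariant under increasing affine changes of parameter.

The admissible diffuse and sharp membranes are the classes $\mathcal C\times\mathcal P$ and $\mathcal D\times\mathcal Q$ of [1]. As there, the limit phase on $R$ plays no role. We write $(\gamma_n,u_n)\to(\gamma,u)$ if $\gamma_n\to\gamma$ uniformly and $u_n\to u$ in $L^1(\{y>0\})$.

**Theorem (Helmers).**

**(i)** *Let $\varepsilon_n\to0$, and let $(\gamma_n,u_n)$ be admissible diffuse membranes with $\sup_nF_{\varepsilon_n}(\gamma_n,u_n)<\infty$ and $x_n(0)$ bounded. Then a subsequence converges to an admissible sharp membrane.*

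**(ii)** *If $(\gamma_\varepsilon,u_\varepsilon)\to(\gamma,u)$, then $\liminf_{\varepsilon\to0}F_\varepsilon(\gamma_\varepsilon,u_\varepsilon)\ge F(\gamma,u)$. Here each energy is taken to be $+\infty$ outside its admissible class.*

**(iii)** *Let $(\gamma,u)$ be an admissible sharp membrane with $|\gamma'|=q$ a.e. in $I$. Then there are admissible diffuse membranes $(\gamma_\varepsilon,u_\varepsilon)\to(\gamma,u)$ with $\limsup_{\varepsilon\to0}F_\varepsilon(\gamma_\varepsilon,u_\varepsilon)\le F(\gamma,u)$.*

The bound on $x_n(0)$ only removes translations along the axis. The same normalisation is made in the proof of [1, Lemma 4.1].

## 3. Compactness and the lower bound

Take a sequence as in (i). We find a subsequence converging to an admissible sharp membrane with $F(\gamma,u)\le\liminf F_{\varepsilon_n}(\gamma_n,u_n)$. This proves (i). It also proves (ii), by applying it to a sequence that attains the lower limit when that limit is not $+\infty$.

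Let $\nu_n=e_{\varepsilon_n}\mu_n$, a measure on $I=[0,1]$. By (1), $|u_n|\le C_0$ and $\mu_n(I)=A$,
$$\nu_n(I)+\int u_n^2|\kappa_n|^2\,d\mu_n\le C.\tag{3}$$
For $0<\delta<1$ put
$$\hat\sigma_\delta=\min_{[-\delta,\delta]}2\sqrt W>0,\qquad G_\delta(v)=\int_0^v2\sqrt{W(z)}\,\mathbf 1_{\{|z|>\delta\}}\,dz .$$
The function $G_\delta$ is odd. As $\delta\to0$ we have $\hat\sigma_\delta\to\hat\sigma$ and $2G_\delta(1)\to\sigma$.

**Lemma 1.** *For every Borel set $E\subset I$,*
$$\hat\sigma_\delta\int_E|\kappa_n|\,d\mu_n+\int_E|(G_\delta\circ u_n)'|\,y_n\,dt\ \le\ \nu_n(E)+\frac C\delta\sqrt{\mu_n(E)},\tag{4}$$
*where $C$ is independent of $n$, $\delta$ and $E$.*

*Proof.* On $\{|u_n|\le\delta\}$ the function $G_\delta\circ u_n$ vanishes, and so does its derivative almost everywhere. There
$$e_{\varepsilon_n}\ge2\sqrt{W(u_n)}\,|\kappa_n|\ge\hat\sigma_\delta|\kappa_n|.$$
On $\{|u_n|>\delta\}$,
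$$q_ne_{\varepsilon_n}\ge2\sqrt{W(u_n)}\,|u_n'|=|(G_\delta\circ u_n)'|.$$
What remains of the left side of (4) is the curvature integral over $E\cap\{|u_n|>\delta\}$. It is at most $\hat\sigma\delta^{-1}\int_E|u_n\kappa_n|\,d\mu_n$. Apply the Cauchy–Schwarz inequality and (3). ∎

### Step 1. The whole interval: existence of a limit

With $E=I$ and $\delta=\frac12$, Lemma 1 gives
$$\int|\kappa_n|\,d\mu_n+\int|(G_{1/2}\circ u_n)'|\,y_n\,dt\le C.\tag{5}$$
Every diffuse membrane satisfies
$$(y\sin\varphi)'=q\sin^2\varphi+y\varphi'\cos\varphi=q-(\kappa_1+\kappa_2)\,qy\cos\varphi .\tag{6}$$
Since $y_n=0$ on $\partial I$, integration gives $q_n\le\sqrt2\int|\kappa_n|\,d\mu_n\le C$.

Pass to a subsequence such that $q_n\to q$, $\gamma_n\to\gamma$ uniformly, $\gamma_n'\to\gamma'$ weakly\* in $L^\infty$, and $\nu_n\to\nu$ weakly\* as measures on $I$. Then $x'\ge0$ and $|\gamma'|\le q$. The densities $q_ny_n$ of $\mu_n$ converge uniformly to the density of $d\mu=qy\,dt$. Hence $\mu(I)=A$, so $q>0$ and $\Omega=\{y>0\}$ is nonempty.

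By (2) and (5), the uniformly bounded functions $\varphi_n$ and $G_{1/2}\circ u_n$ have uniformly bounded variation on each compact interval in $\Omega$. By Helly's theorem and a diagonal argument, we may assume that both converge at every point of $\Omega$. The limit $\varphi$ of $\varphi_n$ has locally bounded variation, and $\gamma'=q(\cos\varphi,\sin\varphi)$ a.e. in $\Omega$. So $\gamma$ is a meridian.

Since $\int W(u_n)\,d\mu_n\le C\varepsilon_n$, we may also assume that $|u_n|\to1$ a.e. in $\Omega$. Because $G_{1/2}(1)\ne G_{1/2}(-1)$, it follows that $u_n$ converges a.e. in $\Omega$ to some $u$ with values $\pm1$. Dominated convergence gives
$$u_n\to u\ \text{ in }L^1(\Omega),\qquad \int(u-m)\,d\mu=0,\qquad\int u_n^2\,d\mu_n\to A .$$

In the next two steps we pass to the limit in (4) on compact sets $E$. For these, $\limsup\nu_n(E)\le\nu(E)$ and $\mu_n(E)\to\mu(E)$.

### Step 2. The axis

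Take $E=R$, so that $\mu(E)=0$. By (2), $\int_R|\kappa_n|\,d\mu_n\ge\int_Rx_n'\,dt\to\int_Rx'\,dt$. Letting $n\to\infty$ and then $\delta\to0$ in (4), we obtain
$$\nu(R)\ge\hat\sigma\int_Rx'\,dt.\tag{7}$$

### Step 3. Points

Let $\Sigma$ be the set of $s\in\Omega$ such that, along some subsequence, there are points $t_n\to s$ with $u_n(t_n)\to0$. Fix $s\in\Sigma$ and such a subsequence. Choose $a<s<b$ with $[a,b]\subset\Omega$ and $|u_n(a)|,|u_n(b)|\to1$.

For large $n$ in the subsequence, $G_\delta\circ u_n$ vanishes at $t_n\in(a,b)$. Its variation on $[a,b]$ is therefore at least $2G_\delta(1)-o(1)$. So (4) with $E=[a,b]$, together with (2), gives
$$\big(\hat\sigma_\delta|\varphi(b)-\varphi(a)|+2G_\delta(1)\big)\min_{[a,b]}y\ \le\ \nu([a,b])+\frac C\delta\sqrt{\mu([a,b])}.$$
Let $a\uparrow s$ and $b\downarrow s$, and then let $\delta\to0$:
$$\nu(\{s\})\ge\big(\sigma+\hat\sigma|[\varphi](s)|\big)\,y(s)\qquad(s\in\Sigma).\tag{8}$$
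In particular $\sum_{s\in\Sigma}y(s)<\infty$, so $\Sigma$ is locally finite in $\Omega$.

### Step 4. The rest of the curve

Let $J\subset\Omega\setminus\Sigma$ be a finite union of compact intervals. By the definition of $\Sigma$ and the compactness of $J$, we have $\liminf_n\min_J|u_n|>0$. This has two consequences.

First, for large $n$ the continuous function $u_n$ has one sign on each interval of $J$. Hence $u$ is a.e. constant on each such interval. Second, by (3), $\kappa_n$ is bounded in $L^2(J)$ for large $n$. Hence $\varphi\in W^{1,2}(J)$ and $\kappa_n\rightharpoonup\kappa$ in $L^2(J)$.

Since $g$ is nonnegative and convex in $\kappa$,
$$\int_Iu_n^2\,g(u_n,\kappa_n)\,d\mu_n\ \ge\ \int_Ju_n^2\big[g(u_n,\kappa)+\partial_\kappa g(u_n,\kappa)\cdot(\kappa_n-\kappa)\big]\,q_ny_n\,dt .$$
By (1) and dominated convergence, $u_n^2q_ny_n\,g(u_n,\kappa)$ converges in $L^1(J)$ and $u_n^2q_ny_n\,\partial_\kappa g(u_n,\kappa)$ converges in $L^2(J)$. So the right side tends to $\int_Jg(u,\kappa)\,d\mu$.

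Let $J$ exhaust $\Omega\setminus\Sigma$. The left side is bounded by (1) and (3), so $\kappa\in L^2(\mu)$. Subtracting $C_1\int u_n^2\,d\mu_n\to C_1A$, we get
$$\liminf_n\int u_n^2f(u_n,\kappa_n)\,d\mu_n\ge\int_\Omega f(u,\kappa)\,d\mu.\tag{9}$$

Thus $(\gamma,u)$ is an admissible sharp membrane with $S\subset\Sigma$. Finally,
$$\lim_n\nu_n(I)=\nu(I)\ge\nu(R)+\sum_{s\in S}\nu(\{s\}).$$
Together with (7), (8) and (9), this gives $\liminf F_{\varepsilon_n}(\gamma_n,u_n)\ge F(\gamma,u)$. Parts (i) and (ii) are proved. ∎

## 4. The upper bound

In this section all curves start at the same point and are parametrised by arc length, each on its own interval $[0,L]$. For the curve in (iii) this is a linear change of parameter. The energies are given by the formulas of Section 2, whatever the area.

Extend $u$ by $0$ outside $\Omega$, and $\gamma'$ by $0$ beyond $L$. We say that membranes converge *strongly* if the pairs $(\gamma',u)$ converge in $L^1(0,\infty)$. In that case the lengths converge and the curves converge uniformly. Hence the areas $\int y\,dt$ and the integrals $\int(u-m)y\,dt$ converge. After linear rescaling to $[0,1]$, the membranes also converge in the sense of the theorem, because rescaling the variable is continuous in $L^1$.

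A *bead* is a sharp membrane with finite $S$ that meets the axis only at its two ends, and that begins and ends with a vertical segment. We call these two segments its *legs*. A *necklace* is a finite chain

> axis segment, bead, axis segment, …, bead, axis segment.

Axis segments may have length zero. They always count as having angle $0$.

**Lemma 2.** *Every balanced sharp membrane $(\gamma,u)$ of unit speed is a strong limit of balanced necklaces $(\gamma_j,u_j)$ with $\limsup F(\gamma_j,u_j)\le F(\gamma,u)$.*

*Proof.* Enumerate the components $(a_i,b_i)$ of $\Omega$. Given $j$, choose for each component with $i\le j$ two points $\alpha_i<\beta_i$ of $(a_i,b_i)\setminus S$, within $j^{-2}$ of $a_i$ and $b_i$ respectively. Put $K_j=\bigcup_{i\le j}[\alpha_i,\beta_i]$. Then $|\Omega\setminus K_j|\to0$. Define, on $[0,L]$,
$$(\varphi_j,u_j)=\begin{cases}(\varphi,\,u)&\text{on }K_j,\\ (\pi/2,\ u(\alpha_i))&\text{on }(\alpha_i-y(\alpha_i),\ \alpha_i),\\ (-\pi/2,\ u(\beta_i))&\text{on }(\beta_i,\ \beta_i+y(\beta_i)),\\ (0,\,0)&\text{elsewhere.}\end{cases}$$
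Since $y$ is $1$-Lipschitz, the two leg intervals lie in $(a_i,b_i)$ and have length at most $j^{-2}$. The curve with tangent angle $\varphi_j$ is a necklace with $y_j=y$ on $K_j$. Up to null sets, $(\gamma',u)$ has changed only on $\Omega\setminus K_j$, so the convergence is strong.

There are at most $2j$ legs. Each has $\kappa=0$ and creates at most one new kink, at height at most $j^{-2}$. Therefore
$$F(\gamma_j,u_j)\le F(\gamma,u)+\int_{\Omega\setminus K_j}|f(u,\kappa)|\,d\mu+\hat\sigma\,|\Omega\setminus K_j|+\frac Cj=F(\gamma,u)+o(1).$$

It remains to remove the defect $D_j=\int(u_j-m)\,d\mu_j$, which tends to $0$. If $|m|=1$, then $u$ and $u_j$ equal $m$ off the axis, so $D_j=0$. Thus $D_j\ne0$ forces $|m|<1$. In that case append one more bead, with phase $\theta=-\operatorname{sign}D_j$, that goes vertically up to height
$$r=\sqrt{|D_j|/|\theta-m|}$$
and straight back down. Its area is $r^2$, so it adds $(\theta-m)r^2=-D_j$ to the defect. Its length $2r$ and its energy $f(\theta,0)r^2+(\sigma+\pi\hat\sigma)r$ tend to $0$. ∎

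**Lemma 3.** *Let $(\gamma,u)$ be a balanced necklace and let $\eta>0$. Then $(\gamma,u)$ is a strong limit of balanced diffuse membranes $(\gamma_\varepsilon,u_\varepsilon)$ with*
$$\limsup_{\varepsilon\to0}F_\varepsilon(\gamma_\varepsilon,u_\varepsilon)\le F(\gamma,u)+4\eta\sum_{s\in S}y(s).$$

*Proof.* Constants in $O(\cdot)$ may depend on the necklace and on $\eta$. Put $\rho=\varepsilon/\sqrt{W(0)}$, so that
$$\frac{\varepsilon}{\rho^2}+\frac{W(0)}\varepsilon=\frac{\hat\sigma}\rho.\tag{10}$$

*The curve.* Cut the necklace at the points of $S$ and at the ends of the beads. This gives a finite list of axis segments and other pieces, which we call *sheets*. On each sheet, $u$ is constant and $\varphi\in W^{1,2}$.

Between any two consecutive pieces insert a circular arc of radius $\rho$. Along it the angle runs linearly from the final angle of the first piece to the initial angle of the second. If these angles agree, the arc is a point. Also put such an arc from angle $\pi/2$ to $0$ at the start of the list, and one from $0$ to $-\pi/2$ at the end. Join everything by translations, with one adjustment: lengthen or shorten each descending leg so that it ends at height $2\rho$.

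The arcs next to the axis segments are quarter circles, and each changes the height by exactly $\rho$. So every axis segment now lies at height $\rho$ and generates a *tube*, and every bead begins and ends at height $2\rho$. The first and last arcs generate hemispheres that close the surface.

The sheets have moved by $O(\varepsilon)$, and the adjustments of the legs are $O(\varepsilon)$. Apart from its legs, a bead has positive distance from the axis. Hence for small $\varepsilon$ the new curve $\gamma_\varepsilon$ meets the axis only at its ends. Its angle lies in $[-\pi/2,\pi/2]$ and is continuous and piecewise $W^{1,2}$.

*The phase.* Let $p:[0,T]\to[0,1]$ be the inverse of $v\mapsto\int_0^v(\sqrt W+\eta)^{-1}$, and put $p=1$ beyond $T$. On $[0,T]$ we have $p'=\sqrt{W(p)}+\eta$, so
$$\int_0^T\big(p'^2+W(p)\big)\le2\int_0^Tp'^2=2\int_0^1(\sqrt W+\eta)=\frac\sigma2+2\eta.\tag{11}$$
Let $Z$ be the closed set of parameters of all tubes and arcs, including the arcs that are points. Let $\tilde u$ equal the original phase on each sheet and $0$ on $Z$. Define
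$$P=p\Big(\frac{\operatorname{dist}(\cdot,Z)}\varepsilon\Big),\qquad \tau=\frac{\int(m-\tilde uP)\,d\mu_\varepsilon}{\int P\,d\mu_\varepsilon},\qquad u_\varepsilon=(\tilde u+\tau)P .$$
Then $u_\varepsilon$ is Lipschitz and vanishes on $Z$. By the choice of $\tau$, the pair $(\gamma_\varepsilon,u_\varepsilon)$ is balanced.

On each sheet $P=1$, except in two end *layers* of length $T\varepsilon$. The set $Z$ and the layers have area $O(\varepsilon)$, and heights on the sheets have changed by $O(\varepsilon)$. So the numerator of $\tau$ is $\int(m-u)\,d\mu+O(\varepsilon)=O(\varepsilon)$, while the denominator tends to $\mu(\Omega)>0$. Thus $\tau=O(\varepsilon)$, and $|u_\varepsilon|\le C_0$ for small $\varepsilon$.

Outside a parameter set of measure $O(\varepsilon)$, the pair $(\gamma_\varepsilon',u_\varepsilon)$ arises from $(\gamma',u)$ by shifting finitely many intervals by $O(\varepsilon)$ and changing the phase by at most $|\tau|$. Translations are continuous in $L^1$, so the convergence is strong.

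*The energy.* On $Z$ the energy density is $\varepsilon|\kappa|^2+W(0)/\varepsilon$. The contributions are as follows.

- **Tubes.** Here $|\kappa|=1/\rho$ and the height is $\rho$. By (10) the cost is exactly $\hat\sigma$ per unit length. The total is $\hat\sigma\int_Rx'\,dt$.

- **The arc at $s\in S$.** Here $|\kappa_1|=1/\rho$ and $\kappa_2=O(1)$. The length is $\rho|[\varphi](s)|$ and the height is $y(s)+O(\varepsilon)$. By (10) the cost tends to $\hat\sigma|[\varphi](s)|\,y(s)$.

- **The other arcs.** Here $|\kappa_1|,|\kappa_2|\le1/\rho$ and the area is $O(\varepsilon^2)$. The cost is $O(\varepsilon)$.

- **Curvature terms on the sheets.** Translation leaves $\kappa_1$ unchanged. On the legs $\kappa=0$, and elsewhere $\kappa_2$ changes uniformly by $O(\varepsilon)$. So $\varepsilon|\kappa|^2$ contributes $O(\varepsilon)$. In the original parameter of each sheet, $u_\varepsilon\to u$ boundedly and a.e. By (1) and dominated convergence, the Helfrich term tends to $\int_\Omega f(u,\kappa)\,d\mu$.

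- **Phase terms on the sheets.** Outside the layers the density is $W(\pm1+\tau)/\varepsilon=O(\tau^2/\varepsilon)=O(\varepsilon)$. Each layer costs at most its maximal height times
$$\int_0^T\Big((\tilde u+\tau)^2p'^2+W\big((\tilde u+\tau)p\big)\Big)\le\frac\sigma2+2\eta+o(1),$$
by (11) and the evenness of $W$. There are two layers at each $s\in S$, at height $y(s)+O(\varepsilon)$. All other layers are at height $O(\varepsilon)$.

These estimates show that $(\gamma_\varepsilon,u_\varepsilon)$ is a diffuse membrane, and adding them proves the lemma. ∎

**Proof of (iii).** Strong convergence is metrisable. So Lemmas 2 and 3 and a diagonal argument give balanced diffuse membranes $(\gamma_\varepsilon,u_\varepsilon)$ that converge strongly to $(\gamma,u)$ and satisfy $\limsup F_\varepsilon(\gamma_\varepsilon,u_\varepsilon)\le F(\gamma,u)$. Rescale their parameters to $[0,1]$. Their areas $A_\varepsilon$ tend to $A$.

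Put $\lambda=\sqrt{A/A_\varepsilon}\to1$. Then $(\lambda\gamma_\varepsilon,u_\varepsilon)$ is admissible and converges to $(\gamma,u)$. In the energy, the dilation has the sole effect of replacing $H_s$ by $\lambda H_s$ and $W$ by $\lambda^2W$. So the energy changes by at most
$$C|\lambda-1|\int\Big(u_\varepsilon^2\big(1+|\kappa_\varepsilon|^2\big)+\frac{W(u_\varepsilon)}\varepsilon\Big)\,d\mu_\varepsilon .$$
The integral is bounded, as in (3), so the change tends to $0$. This completes the proof of the theorem. ∎

## 5. Complement: constant speed is necessary

**Proposition.** *Let $(\gamma,u)$ be an admissible sharp membrane, and put $X=\int_Rx'\,dt$ and $Y=\int_R(q-x')\,dt$. If admissible diffuse membranes $(\gamma_\varepsilon,u_\varepsilon)$ converge to $(\gamma,u)$, then*
$$\liminf_{\varepsilon\to0}F_\varepsilon(\gamma_\varepsilon,u_\varepsilon)\ge F(\gamma,u)+\hat\sigma\Big(\sqrt{X^2+Y^2}-X\Big).$$
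*Consequently the conclusion of (iii) holds if and only if $|\gamma'|=q$ a.e. in $I$.*

*Proof.* In the setting of Section 3, it suffices to improve (7) to $\nu(R)\ge\hat\sigma\sqrt{X^2+Y^2}$.

For $h>0$ let $E=\{y\le h\}$ and $\zeta=(1-y/h)_+$. Then $\zeta=1$ on $R$, $\zeta=0$ outside $E$, and $|\zeta'|\,y\le q\,\mathbf 1_{E\setminus R}$ a.e. Since $0\le\cos\varphi_n\le1$, we have $q_n-x_n'\le q_n\sin^2\varphi_n$. Multiply the first equality in (6) by $\zeta$ and integrate by parts:
$$\int_R(q_n-x_n')\,dt\le\int\zeta\,q_n\sin^2\varphi_n\,dt\le\int_E|\kappa_{1,n}|\,d\mu_n+\int|\zeta'|\,y_n\,dt .$$
By (2) we also have $\int_Rx_n'\,dt\le\int_E\kappa_{2,n}\,d\mu_n$.

Let $\alpha,\beta\ge0$ with $\alpha^2+\beta^2=1$. Then $|\kappa_n|\ge\alpha|\kappa_{1,n}|+\beta\kappa_{2,n}$, so letting $n\to\infty$ in (4) gives
$$\hat\sigma_\delta\big(\alpha Y+\beta X-q\,|E\setminus R|\big)\le\nu(E)+\frac C\delta\sqrt{\mu(E)}.$$
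Let $h\to0$, then $\delta\to0$, and maximise over $(\alpha,\beta)$. This proves the inequality.

For the last assertion, note that $|\gamma'|=x'\le q$ a.e. on $R$. Hence $Y=0$ exactly when $|\gamma'|=q$ a.e. in $I$. ∎

## References

[1] M. Helmers, *Kinks in two-phase lipid bilayer membranes*, Calc. Var. Partial Differential Equations 48 (2013), 211–242. Numbering refers to arXiv:1603.02721.

[2] M. Helmers, *Kinks in a model for two-phase lipid bilayer membranes*, DPhil thesis, University of Oxford, 2011.

[3] M. Helmers, *Snapping elastic curves as a one-dimensional analogue of two-component lipid bilayers*, Math. Models Methods Appl. Sci. 21 (2011); arXiv:1603.00756.

[4] M. Helmers, *Convergence of an approximation for rotationally symmetric two-phase lipid bilayer membranes*, Q. J. Math. 66 (2015); arXiv:1603.05231.

[5] R. Choksi, M. Morandotti and M. Veneroni, *Global minimizers for axisymmetric multiphase membranes*, ESAIM Control Optim. Calc. Var. 19 (2013), 1014–1029.

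[6] K. Brazda, L. Lussardi and U. Stefanelli, *Existence of varifold minimizers for the multiphase Canham–Helfrich functional*, arXiv:1912.02614.

[7] H. Olbermann and M. Röger, *Phase separation on varying surfaces and convergence of diffuse interface approximations*, arXiv:2307.01865.

[8] L. Modica and S. Mortola, *Un esempio di Γ-convergenza*, Boll. Un. Mat. Ital. B (5) 14 (1977), 285–299.

[9] L. Modica, *The gradient theory of phase transitions and the minimal interface criterion*, Arch. Rational Mech. Anal. 98 (1987), 123–142.

[10] I. Fonseca and S. Müller, *Quasi-convex integrands and lower semicontinuity in $L^1$*, SIAM J. Math. Anal. 23 (1992), 1081–1098.
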